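\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}

\newtheorem{remark}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the High-Rate Quantization Formula for the
Neyman-Pearson Detection of Correlated~Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper revisits the loss in error exponent that a Neyman-Pearson test
suffers when the $d$-dimensional samples of a stationary process are quantized
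on $N$ levels. Villard and Bianchi showed that this loss, multiplied by
$N^{2/d}$, tends to an explicit integral of Bennett type. A short and
self-contained proof of their theorem is given. On a block of samples, the loss
is exactly an average of divergences inside the quantization cells. Each of these
divergences is close to half a variance, which a first-order expansion of the
log-likelihood ratio suffices to evaluate. The proof needs fewer hypotheses than
the original one: the two forgetting conditions on the gradients of the
log-densities are removed.
\end{abstract}

\section{Introduction}

Suppose that a remote detector must decide which of two stationary laws has
produced a sequence of measurements, and that each measurement reaches it through
an $N$-point quantizer. At a fixed false alarm level, the miss probability of the
Neyman-Pearson (NP) test decays exponentially with the number of measurements.
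Quantization lowers the exponent from its ideal value $K$ to some value $K_N$. In
order to design the quantizer, one needs to know how $K-K_N$ depends on the sizes
and shapes of the cells.

Questions of this kind become tractable when $N$ is large.
Bennett~\cite{bennett} expressed the mean square error of a fine scalar quantizer
as an integral involving the density of its cells, and Na and Neuhoff~\cite{na}
obtained the vector version. For detection problems, Poor~\cite{poor} studied the
divergence lost by fine quantization, and Gupta and Hero~\cite{gupta} computed
the loss in error exponent for vector quantizers and independent, identically
distributed samples.

Correlated samples were considered by Villard, Bianchi, Moulines and
Piantanida~\cite{vbmp}, who stated the formula for scalar hidden Markov processes
and outlined a proof, and by Villard and Bianchi~\cite{vbisit} for a class of
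mixing processes. The general result is due to Villard and
Bianchi~\cite[Theorem~2]{vb}, and their proof is the only complete one that we
know of. It treats the log-densities of the two hypotheses separately. Both the
joint densities and their logarithms are expanded to second order at the
centroids of the cells. The Hessian terms then cancel, the remaining terms are
assembled into a square, and a series is summed by means of forgetting conditions
on the gradients. The argument takes seven lemmas and three appendices.

In this paper, we prove the same theorem without separating the two hypotheses.
Let $\Delta_n$ be the Kullback-Leibler divergence lost by quantizing $n$
consecutive samples. The proof rests on three observations.
\begin{enumerate}
\item By the chain rule, $\Delta_n$ is the average divergence between the two
laws conditioned on a product of $n$ cells.
\item Both conditional laws are almost uniform, so their divergence is almost
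half the variance of the log-likelihood ratio (LLR) under the uniform law. Under
that law the samples are \emph{independent}, and the variance of the linearized
LLR is a sum of $n$ quadratic forms.
\item The quotient $(\Delta_{2n}-\Delta_n)/n$ is an accurate approximation of
$K-K_N$.
\end{enumerate}
The square in the final formula is thus present from the start, and no
second-order term has to be computed.

Two regularity facts are also needed: a bound on the derivatives of the
log-densities, and the convergence of the gradient of the LLR. Both are immediate
from the hypotheses and the uniform bounds used in~\cite{vb}. We prove them from
less, so that our proof relies neither on these uniform bounds nor on the
gradient conditions (see Remarks~\ref{rem:hyp} and~\ref{rem:bounds}).

Sections~\ref{sec:model} and~\ref{sec:quantized} recall the model of~\cite{vb},
first without and then with quantization. The theorem is stated in
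Section~\ref{sec:high-rate} and proved in Section~\ref{sec:proof}. The two
regularity facts are established in the appendices.

\subsection*{Notation}

We write $y_{k:l}=(y_k,\dots,y_l)$, which is void if $k>l$, and
$a\wedge b=\min(a,b)$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a
vector or the spectral norm of a matrix, and $\norm{X}_2=(\bE_0\norm{X}^2)^{1/2}$.
The gradient with respect to the sample $y_k\in\bR^d$ is $\nabla_{y_k}$. Partial
derivatives are taken with respect to scalar components of the samples. The
Kullback-Leibler divergence is $D(\cdot\,\|\,\cdot)$, and the oscillation of a
function is its supremum minus its infimum.

The letter $c$ denotes a positive constant which may change from line to line.
Like the constants implied by $O(\cdot)$, it depends only on the two laws, their
domain and the family of quantizers. It never depends on $N$, on a block length
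or on a time index.

\section{Neyman-Pearson Detection with Perfect Observations}
\label{sec:model}

\subsection{Observation Model}

Let $\sY\subset\bR^d$ be bounded and convex, and let $(Y_k)_{k\in\bZ}$ be the
coordinate process on $\sY^\bZ$. The null hypothesis and the alternative are two
stationary ergodic laws $\bP_0$ and $\bP_1$ for this process. Expectation under
$\bP_0$ is written $\bE_0$.

\begin{assum}
\label{ass:dens}
For $i\in\{0,1\}$ and $n\geq1$, the law $P_{i,n}$ of $Y_{1:n}$ under $\bP_i$ has
a Lebesgue density $p_i$ which is positive on $\sY^n$. Moreover,
$\bE_0\abs{\log p_i(Y_0)}<\infty$.
\end{assum}

The symbol $p_i$ serves for blocks of every length and position. Conditional
densities are ratios of joint densities, and a void block has density one.

\subsection{Error Exponent with Perfect Observations}

Define
\begin{equation}
\label{eq:K}
K=\lim_{m\to\infty}\bE_0\left[\log\frac{p_0}{p_1}(Y_0|Y_{-m:-1})\right].
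\end{equation}
The limit exists under Assumption~\ref{ass:loss} below. It is the exponential
rate of decay of the miss probability of the NP test at any fixed
level~\cite[Theorem~1]{vb}.

\section{Quantization}
\label{sec:quantized}

\subsection{Definitions}

An $N$-point quantizer is given by a partition of $\sY$ into Borel cells
$C_{N,1},\dots,C_{N,N}$ of positive volumes $V_{N,1},\dots,V_{N,N}$. The detector
receives the label $Z_{N,k}$ of the cell containing $Y_k$. We write $p_{i,N}$ for
the joint and conditional probability mass functions of the labels under $\bP_i$.

\subsection{Error Exponent}

The counterpart of~\eqref{eq:K} for the labels is
\begin{equation}
\label{eq:KN}
K_N=\lim_{m\to\infty}
\bE_0\left[\log\frac{p_{0,N}}{p_{1,N}}(Z_{N,0}|Z_{N,-m:-1})\right].
\end{equation}
This limit also exists under Assumption~\ref{ass:loss}, and it is the error
exponent of the test based on the labels~\cite[Corollary~1]{vb}. The
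interpretation of $K$ and $K_N$ as error exponents is not used below. As
in~\cite{vb}, the main theorem is a statement about the limits~\eqref{eq:K}
and~\eqref{eq:KN}.

\section{Performance of High-Rate Vector Quantizers}
\label{sec:high-rate}

\subsection{Notation and Assumptions}

Let one quantizer be given for each $N$, and let $\xi_{N,j}$ be the centroid of
$C_{N,j}$. The sizes and shapes of the cells are described by the specific point
density and the specific covariation profile, whose values at $y\in C_{N,j}$ are
\[
\zeta_N(y)=\frac1{NV_{N,j}}\ ,\qquad
M_N(y)=\frac1{V_{N,j}^{1+2/d}}\int_{C_{N,j}}(u-\xi_{N,j})(u-\xi_{N,j})\T\,du\ .
\]

\begin{assum}
\label{ass:high-rate}
The quantizers satisfy three conditions.
\begin{enumerate}
\item $\zeta_N\to\zeta$ uniformly on $\sY$, where $\zeta$ is continuous and
$\inf\zeta>0$.
\item $M_N\to M$ uniformly on $\sY$, where $M$ is continuous and bounded.
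\item For some constant $C_d$, every cell $C_{N,j}$ has diameter at most
$C_dN^{-1/d}$.
\end{enumerate}
\end{assum}

\subsection{Error Exponent in the High-Rate Regime}

The memory of the samples and that of the labels are measured by
\begin{align*}
\eta_i(m)&=\sup_{m'\geq m}
\bE_0\abs{\log p_i(Y_0|Y_{-m:-1})-\log p_i(Y_0|Y_{-m':-1})},\\
\eta_{i,N}(m)&=\sup_{m'\geq m}
\bE_0\abs{\log p_{i,N}(Z_{N,0}|Z_{N,-m:-1})-\log p_{i,N}(Z_{N,0}|Z_{N,-m':-1})}.
\end{align*}

\begin{assum}
\label{ass:loss}
For $i\in\{0,1\}$, the densities satisfy three conditions.
\begin{enumerate}
\item For every $n$, $p_i$ is three times continuously differentiable on $\sY^n$.
\item All third-order partial derivatives of $\log p_i(y_{1:n})$ are bounded by a
single constant, independent of $n$.
\item For some $C_e,\epsilon>0$, all $N\geq2$ and all $m\geq0$,
\[
\max\big(\eta_i(m),\eta_{i,N}(m)\big)\leq C_e\,(1+m)^{-6-\epsilon}\ .
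\]
\end{enumerate}
\end{assum}

\begin{theo}
\label{th:main}
Let Assumptions~\ref{ass:dens}, \ref{ass:high-rate} and~\ref{ass:loss} hold. Then
$\nabla_{y_0}\log\frac{p_0}{p_1}(Y_{-k:k})$ has a limit $\ell$ in $L^2(\bP_0)$ as
$k\to\infty$, and
\begin{equation}
\label{eq:loss}
\lim_{N\to\infty}N^{2/d}(K-K_N)=D_e\ ,\qquad
D_e=\frac12\int\frac{p_0(y)F(y)}{\zeta(y)^{2/d}}\,dy\ ,
\end{equation}
where $F(y)=\bE_0\big[\ell\T M(Y_0)\,\ell\,\big|\,Y_0=y\big]$.
\end{theo}

\begin{remark}
\label{rem:hyp}
The conclusion is that of~\cite[Theorem~2]{vb}. Our hypotheses are
Assumptions~1, 3 and 4-1) to 4-3) of~\cite{vb}. That paper has a further
Assumption~4-4), which requires summable sequences $(\varphi_m)$ and $(\psi_k)$
such that, for $m'\geq m\geq0$ and $k\geq0$,
\begin{equation}
\label{eq:extra}
\begin{gathered}
\bE_0\norm{\nabla_{y_0}\log p_i(Y_{0:k}|Y_{-m:-1})
-\nabla_{y_0}\log p_i(Y_{0:k}|Y_{-m':-1})}\leq\varphi_m\ ,\\
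\bE_0\norm{\nabla_{y_0}\log p_i(Y_k|Y_{-m:k-1})}\leq\psi_k\ .
\end{gathered}
\end{equation}
Theorem~\ref{th:main} shows that these two conditions can be omitted.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection{Preliminaries}

The boundary of a convex set has zero volume, so we may assume that $\sY$ is
open. For each fixed $n$, Taylor's formula and Assumption~\ref{ass:loss}-2) show
that $\log p_i$ is bounded on $\sY^n$. All the divergences below are therefore
finite. Set
\[
h=N^{-1/d},\qquad A_N=\zeta_N^{-2/d}M_N\ ,\qquad A=\zeta^{-2/d}M\ .
\]
By definition, the uniform law on the cell containing $y$ has covariance matrix
$h^2A_N(y)$. By Assumption~\ref{ass:high-rate}, $A$ is bounded and $A_N\to A$
uniformly. The constant in~\eqref{eq:loss} is
\begin{equation}
\label{eq:De}
D_e=\tfrac12\,\bE_0\big[\ell\T A(Y_0)\,\ell\big]\ .
\end{equation}

The next two lemmas do not involve the quantizers. They are proved in
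Appendices~\ref{app:growth} and~\ref{app:score}.

\begin{lemma}
\label{lem:growth}
On $\sY^n$, the first-order partial derivatives of $\log p_i$ are bounded by
$c\,n^2$ in absolute value, and the second-order ones by $c\,n$.
\end{lemma}

\begin{lemma}
\label{lem:score}
The random vectors $\ell_{a,b}=\nabla_{y_0}\log\frac{p_0}{p_1}(Y_{-a:b})$,
$a,b\geq0$, are bounded in $L^2(\bP_0)$. They converge in $L^2(\bP_0)$ to a limit
$\ell$ as $a\wedge b\to\infty$.
\end{lemma}

\begin{remark}
\label{rem:bounds}
The proof in~\cite[Section~V-A]{vb} uses bounds on the first and second
derivatives which are independent of $n$, and attributes them to the boundedness
of $\sY$ and of the third derivatives. A reader who grants these bounds
and~\eqref{eq:extra} can skip both appendices. Indeed, Lemma~\ref{lem:growth} is
then trivial. Lemma~\ref{lem:score} follows because the $\ell_{a,b}$ are
uniformly bounded and
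$\bE_0\norm{\ell_{a,b}-\ell_{m,m}}\leq2\varphi_m+2\sum_{k>m}\psi_k$ for
$a,b\geq m$. However, bounded third derivatives on $\sY^n$ do not by themselves
give bounds independent of $n$, as the function $(y_1+\dots+y_n)^3$ on $(0,1)^n$
shows. For this reason we work with Lemma~\ref{lem:growth}.
\end{remark}

\subsection{Study of a Single Cell}

The following comparison between a divergence and a variance is of a standard
kind, see Barron and Sheu~\cite[Lemma~1]{barron}. The last step of its proof is
the perturbation argument of Holley and Stroock~\cite{holley}.

\begin{lemma}
\label{lem:cell}
Let the probability measures $Q_0,Q_1$ have positive densities $q_0,q_1$ with
respect to a probability measure $\nu$. If $\log q_0$ and $\log q_1$ have
oscillation at most $\delta$, then $f=\log(q_0/q_1)$ satisfies
\[
\tfrac12\,e^{-\delta}\Var_\nu(f)\ \leq\ D(Q_0\|Q_1)\ \leq\
\tfrac12\,e^{\delta}\Var_\nu(f)\ .
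\]
\end{lemma}

\begin{IEEEproof}
For $t\in[0,1]$, let $\kappa(t)=\log\int q_0^{1-t}q_1^t\,d\nu$, and let $Q_t$ be
the law with density $q_t=q_0^{1-t}q_1^t\,e^{-\kappa(t)}$. Then
$\kappa(0)=\kappa(1)=0$, $\kappa'(0)=-D(Q_0\|Q_1)$ and
$\kappa''(t)=\Var_{Q_t}(f)$. By Taylor's formula,
\[
D(Q_0\|Q_1)=\int_0^1(1-t)\Var_{Q_t}(f)\,dt\ .
\]
Since $\log q_t$ has oscillation at most $\delta$ and $\int q_t\,d\nu=1$, we have
$e^{-\delta}\leq q_t\leq e^{\delta}$. Hence
$\Var_{Q_t}(f)=\min_{x\in\bR}\int(f-x)^2q_t\,d\nu$ lies between
$e^{-\delta}\Var_\nu(f)$ and $e^{\delta}\Var_\nu(f)$.
\end{IEEEproof}

\subsection{Study of $\Delta_n$}

The divergence lost on a block of $n$ samples is
\[
\Delta_n=\bE_0\left[\log\frac{p_0}{p_1}(Y_{1:n})\right]
-\bE_0\left[\log\frac{p_{0,N}}{p_{1,N}}(Z_{N,1:n})\right].
\]
Its dependence on $N$ is left implicit.

\begin{lemma}
\label{lem:block}
Let $n=n(N)$ be such that $n\to\infty$ and $n^3h\to0$ as $N\to\infty$. Then
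\[
\frac{\Delta_n}{nh^2}\longrightarrow D_e\ .
\]
\end{lemma}

\begin{IEEEproof}
For $y\in\sY^n$, write $\Lambda(y)=\log\frac{p_0}{p_1}(y)$. Let $U$ be uniformly
distributed on the product of the $n$ cells containing $y_1,\dots,y_n$, and set
$v(y)=\Var\Lambda(U)$.

Conditioned on a product $B$ of $n$ cells, $P_{i,n}$ has density $p_i/P_{i,n}(B)$
on $B$. This gives the chain rule~\cite{cover}
\[
\Delta_n=\sum_BP_{0,n}(B)\,
D\big(P_{0,n}(\cdot|B)\,\big\|\,P_{1,n}(\cdot|B)\big)\ .
\]
Two points of $B$ differ by at most $C_dh$ in each of their $nd$ components, and
the segment joining them lies in $\sY^n$. By Lemma~\ref{lem:growth}, the
oscillation of $\log p_i$ on $B$ is thus at most $c\,n^3h$, which tends to zero.
Applying Lemma~\ref{lem:cell} with $\nu$ uniform on $B$, we obtain
\begin{equation}
\label{eq:var}
\Delta_n=\big(\tfrac12+o(1)\big)\,\bE_0[v(Y_{1:n})]\ .
\end{equation}

We next linearize $\Lambda$ at $y$. Its $(nd)^2$ second derivatives are $O(n)$ by
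Lemma~\ref{lem:growth}, so that
\[
\Lambda(U)=\Lambda(y)+\sum_{k=1}^n\nabla_{y_k}\Lambda(y)\T(U_k-y_k)+O(n^3h^2)\ .
\]
The vectors $U_k$ are independent, with covariance matrices $h^2A_N(y_k)$. The
above sum therefore has variance $h^2s(y)$, where
\[
s(y)=\sum_{k=1}^n\nabla_{y_k}\Lambda(y)\T A_N(y_k)\,\nabla_{y_k}\Lambda(y)\ .
\]
The triangle inequality for standard deviations gives
$|\sqrt{v(y)}-h\sqrt{s(y)}|\leq c\,n^3h^2$ for all $y$. The triangle inequality
in $L^2(\bP_0)$ then gives
\begin{equation}
\label{eq:lin}
\abs{\sqrt{\frac{\bE_0[v(Y_{1:n})]}{nh^2}}-\sqrt{\frac{\bE_0[s(Y_{1:n})]}{n}}}
\leq c\,n^{5/2}h\longrightarrow0\ .
\end{equation}

Finally, by stationarity,
\[
\frac{\bE_0[s(Y_{1:n})]}{n}
=\frac1n\sum_{k=1}^n\bE_0\big[\ell_{k-1,n-k}\T\,A_N(Y_0)\,\ell_{k-1,n-k}\big]\ .
\]
By~\eqref{eq:De}, Lemma~\ref{lem:score} and the Cauchy-Schwarz inequality, the
$k$th term differs from $2D_e$ by at most
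$c\sup\norm{A_N-A}+c\norm{\ell_{k-1,n-k}-\ell}_2$. The last norm is bounded, and
it is small as soon as $k$ is far from both $1$ and $n$. The average thus tends
to $2D_e$, and the lemma follows from~\eqref{eq:var} and~\eqref{eq:lin}.
\end{IEEEproof}

\subsection{End of the Proof}

The existence of $\ell$ is part of Lemma~\ref{lem:score}. By stationarity,
\[
\Delta_{m+1}-\Delta_m
=\bE_0\left[\log\frac{p_0}{p_1}(Y_0|Y_{-m:-1})\right]
-\bE_0\left[\log\frac{p_{0,N}}{p_{1,N}}(Z_{N,0}|Z_{N,-m:-1})\right].
\]
By Assumption~\ref{ass:loss}-3), this differs from $K-K_N$ by at most
$4C_e(1+m)^{-6-\epsilon}$. Averaging over $m=n,\dots,2n-1$ and dividing by $h^2$,
we find
\[
N^{2/d}(K-K_N)=2\,\frac{\Delta_{2n}}{2nh^2}-\frac{\Delta_n}{nh^2}
+O\big(h^{-2}n^{-6-\epsilon}\big)\ .
\]
As in~\cite{vb}, we take a length slightly below $N^{1/(3d)}$, namely
$n=\lceil h^{-\theta}\rceil$ with $\frac2{6+\epsilon}<\theta<\frac13$. The
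remainder then tends to zero, and Lemma~\ref{lem:block} applies to both $n$ and
$2n$. The right-hand side tends to $2D_e-D_e=D_e$, and Theorem~\ref{th:main} is
proved.

\section{Conclusion}

We gave a short proof of the formula of Villard and Bianchi for the loss in error
exponent under high-rate quantization. Asymptotically, this loss is half the
variance per sample that the LLR retains inside a product of cells. Since the
uniform law on such a product has independent components, the variance is
computed for correlated processes just as for independent ones. The proof also
shows that no forgetting condition on the gradients has to be assumed. We kept
the decay exponent $6+\epsilon$ and the bounded observation space of~\cite{vb},
and we do not claim that either is necessary.

\appendices

\section{Proof of Lemma~\ref{lem:growth}}
\label{app:growth}

We begin with a block form of Assumption~\ref{ass:loss}-3). Let $R,S,T$ be three
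consecutive intervals of integers, in this order and possibly empty, and let
\[
G=\log\frac{p_i(y_{R\cup S\cup T})\,p_i(y_S)}{p_i(y_{R\cup S})\,p_i(y_{S\cup T})}
=\log p_i(y_T|y_{R\cup S})-\log p_i(y_T|y_S)\ .
\]
Factor both conditional densities over the successive samples of $T$. In the
second one, these samples are conditioned on their last $|S|,|S|+1,\dots$
predecessors. Hence
\begin{equation}
\label{eq:G}
\bE_0\abs{G}\leq\sum_{j\geq|S|}\eta_i(j)\leq c\,(1+|S|)^{-5-\epsilon}\ .
\end{equation}

To prove the lemma, it suffices to show that each partial derivative of order one
or two is bounded by $c$ at \emph{some} point of $\sY^n$. Indeed, the third
derivatives are $O(1)$, and there are $nd$ bounded variables. The mean value
theorem then shows that the second derivatives are $O(n)$ everywhere, and next
that the first derivatives are $O(n^2)$ everywhere.

The case $n=1$ is clear. Otherwise, the derivative under study involves only
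components of $x=(y_k,y_l)$ for some $k<l$. Let $y'$ collect the other samples,
and set
\[
\pi_i(y')=p_i(y_{1:k-1})\,p_i(y_{k+1:l-1})\,p_i(y_{l+1:n})\ ,\qquad
g_i(x,y')=\log\frac{p_i(y_{1:n})}{\pi_i(y')}\ .
\]
The functions $g_i$ and $\log p_i$ have the same derivatives in $x$. Cut the
block on each side of $k$ and of $l$. Four applications of~\eqref{eq:G} with $S$
empty give $\bE_0\abs{g_i-\log p_i(Y_k)-\log p_i(Y_l)}\leq c$, so that
$\bE_0\abs{g_i}\leq c$. By Markov's inequality, there is a constant $t$ such that
the set $E=\{\abs{g_0}\leq t,\ \abs{g_1}\leq t\}$ has $P_{0,n}(E)\geq\frac12$. On
$E$ we have $p_0\leq e^t\pi_0$, and $\pi_0$ is a probability density. By Fubini's
theorem, there is a value of $y'$ for which the section
$\{x\in\sY^2:(x,y')\in E\}$ has volume at least $e^{-t}/2$.

Freeze this $y'$. Let $H$ be the Taylor polynomial of degree two of
$g_i(\cdot,y')$ at a point $x_*\in\sY^2$ chosen once and for all. By
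Assumption~\ref{ass:loss}-2), $\abs{g_i(\cdot,y')-H}\leq c$ on $\sY^2$. Thus
$\abs{H}\leq c$ on a subset of $\sY^2$ of volume at least $e^{-t}/2$.

The polynomials of degree at most two with this property have bounded
coefficients. This is a weak form of the Remez inequality~\cite{brudnyi}, and it
follows from compactness. If a sequence of them were unbounded, we could divide
each one by the norm of its coefficient vector and extract a nonzero limit
$H_\infty$ along which these norms tend to infinity. For every $\delta>0$, the
set $\{x\in\sY^2:\abs{H_\infty(x)}\leq\delta\}$ would have volume at least
$e^{-t}/2$. Then $H_\infty$ would vanish on a set of positive volume, which is
impossible.

The first and second derivatives of $\log p_i$ in $x$ are therefore bounded by
$c$ at the point $(x_*,y')$, as required.

\section{Proof of Lemma~\ref{lem:score}}
\label{app:score}

We show that, for all $a,b\geq0$ and $m\geq1$,
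\begin{equation}
\label{eq:trunc}
\norm{\ell_{a,b}-\ell_{a\wedge m,\,b\wedge m}}_2\leq c\,m^{-\epsilon/4}\ .
\end{equation}
Taking $m=1$ gives boundedness, by Lemma~\ref{lem:growth}. Taking $a,b\geq m$
gives the Cauchy criterion. It is enough to prove~\eqref{eq:trunc} for
$a,b\leq2m$, since the general case follows by comparing the successive
truncations at $m,2m,4m,\dots$ and summing a geometric series.

Let $a,b\leq2m$. We treat $\log p_0$ and $\log p_1$ separately, and shorten the
window one side at a time. Each step changes $\nabla_{y_0}\log p_i$ by
$-\nabla_{y_0}G$, where $G$ is the function of Appendix~\ref{app:growth} with
\begin{align*}
(R,S,T)&=\big([-a,0],\ [1,m],\ [m+1,b]\big)
&&\text{on the right, if }b>m\ ,\\
(R,S,T)&=\big([-a,-m-1],\ [-m,-1],\ [0,b\wedge m]\big)
&&\text{on the left, if }a>m\ .
\end{align*}
In both cases $|S|=m$, so that $\bE_0\abs{G}\leq c\,m^{-5-\epsilon}$
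by~\eqref{eq:G}. Moreover, $G$ depends on at most $4m+1$ samples. By
Lemma~\ref{lem:growth}, its first derivatives are $O(m^2)$ and its second
derivatives are $O(m)$.

We now bound the gradient by a difference quotient, as in Landau's interpolation
inequality~\cite{landau}. Let $r=\frac12m^{-3-\epsilon/2}$. For $w\in\sY$, let
$\tau_w$ be the map which replaces $y_0$ by $(1-r)y_0+rw$ and fixes the other
samples. By convexity, it maps the domain of $G$ into itself. It is injective,
its Jacobian is $(1-r)^d\geq2^{-d}$, and it changes the joint log-density
$\log p_0$ by at most $c\,m^2r\leq c$. A change of variables thus gives
$\bE_0\abs{G\circ\tau_w}\leq c\,\bE_0\abs{G}$. For $w,w'\in\sY$, Taylor's formula
yields
\[
G\circ\tau_w-G\circ\tau_{w'}=r\,(w-w')\T\nabla_{y_0}G+O(mr^2)\ .
\]
Since $\sY$ contains a ball, $w-w'$ can be taken to be a fixed nonzero multiple
of each basis vector in turn. Therefore
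\[
\bE_0\norm{\nabla_{y_0}G}\leq c\left(\frac{m^{-5-\epsilon}}{r}+mr\right)
\leq c\,m^{-2-\epsilon/2}\ .
\]
As $\norm{\nabla_{y_0}G}\leq c\,m^2$ everywhere, we conclude that
$\bE_0\norm{\nabla_{y_0}G}^2\leq c\,m^{-\epsilon/2}$, which
proves~\eqref{eq:trunc}.

\end{document}
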